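\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\parskip=\medskipamount
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PIV}{P_\mathrm{IV}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\ba}{\boldsymbol{\alpha}}
\newcommand{\wo}[1]{\mathtt{#1}}

\title{The Itineraries of Real Solutions of\\ the Fourth Painlev\'e Equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify all real solutions of the fourth Painlev\'e equation, for all real parameter values, by the order in which their poles occur on the real axis. For $\beta\le0$ we also record the behavior at $\pm\infty$. The symmetric form of the equation then has exactly $34$ classes of solutions for generic parameters, and $22$ or $12$ otherwise, and each class is a single cell. For generic parameters ten classes are open. Nine of these have infinitely many real poles, and we give their pole sequences in closed form. Nothing is assumed about asymptotics: the convergence of orbits conjectured by Schiff and Twiton is proved along the way. For $\beta>0$ every real solution has infinitely many real poles, and exactly three pole sequences occur.
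\end{abstract}

\section{Introduction}

Real solutions of the Painlev\'e equations usually have poles on the real axis. The order in which poles of different kinds occur is among the most basic qualitative features of such a solution. For the sixth equation it was studied by Eremenko and Gabrielov \cite{EG}. Here we determine it for every real solution of the fourth equation, $\PIV$,
\begin{equation}\label{p4}
\frac{d^2w}{dz^2}=\frac1{2w}\left(\frac{dw}{dz}\right)^2+\frac32w^3+4zw^2+2(z^2-\alpha)w+\frac\beta w ,
\end{equation}
and for all real $\alpha,\beta$. We use the symmetric form \cite{Adler,NY}
\begin{equation}\label{sys}
f_k'=f_k(f_{k+1}-f_{k-1})+\alpha_k,\qquad f_1+f_2+f_3=x,\qquad \alpha_1+\alpha_2+\alpha_3=1,
\end{equation}
where indices are taken modulo $3$ and a prime denotes $d/dx$. The solutions of \eqref{p4} are the functions $w(z)=-\sqrt2f_1(\sqrt2z)$, with $\alpha=\alpha_3-\alpha_2$ and $\beta=-2\alpha_1^2$. Thus real $\ba=(\alpha_1,\alpha_2,\alpha_3)$ corresponds to $\beta\le0$. We call $\ba$ \emph{generic} if no $\alpha_k$ is an integer.

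Schiff and Twiton \cite{ST1} studied the Poincar\'e compactification of \eqref{sys}. Its fixed points $A_k^\pm$ correspond to three types of pole, and its fixed points $B_k^\pm$ and $C^\pm$ to pole-free behavior as $x\to\pm\infty$. They argued that generic orbits join points of types $A$ and $C$, and they excluded certain transitions by a sign argument. They conjectured that no orbit approaches one of the closed orbits at infinity, and asked about the case $\beta>0$.

The closest earlier work is their sequel \cite{ST2}, which \emph{assumes} that every orbit tends to a fixed point in both directions. Under that assumption it finds pole-free solutions of each permitted kind when no $\alpha_k$ vanishes. For generic $\ba$ it finds a unique finite pole sequence carried by a two-parameter family. It also uses the transition rules and the symmetry group to identify the allowed infinite sequences, with pole-free ends restricted to type $C$. Roffelsen and Stokes \cite{RS} determined the order of the real poles and zeros of the Okamoto rational solutions. The behavior for large $|x|$ has been studied by the isomonodromy method (see \cite{Kap,Shi,XXZ}), and real solutions were surveyed numerically in \cite{RF}.

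In this paper we give an unconditional and exact classification, whose main content concerns solutions with infinitely many real poles. The \emph{itinerary} of a solution is its sequence of pole types, together with its behavior at each pole-free end. For every real $\ba$ we find all itineraries that occur, and we show that the solutions with a given itinerary form one cell (Theorems \ref{base} and \ref{general}). For generic $\ba$, almost every solution has one of ten itineraries: one finite, six singly infinite and three doubly infinite. We give these in closed form (Theorem \ref{closed}). The classification cannot be obtained by forbidding finite patterns. For example, every finite piece of the periodic sequence $\cdots A_1A_2A_3A_1A_2A_3\cdots$ occurs, but the whole sequence never does.

We also settle the case $\beta>0$ at the level of pole sequences (Theorem \ref{positive}). As by-products we prove the assumption of \cite{ST2} and determine exactly which transitions of \cite{ST1} take place. The proofs use neither monodromy data nor numerics.

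Section \ref{s2} introduces coordinates at the poles and the symmetries. Section \ref{s3} treats pole-free ends. Section \ref{s4} gives the classification when all $\alpha_k\ge0$, and Section \ref{s5} extends it to the other parameter values. Section \ref{s6} contains a summary and some open questions.

\section{Poles, Symmetries and Itineraries}\label{s2}

\subsection{Coordinates at the Poles}

Every solution of \eqref{sys} is meromorphic in the complex plane, and its poles are of three types \cite{GLS,NY}. At a pole $x_0$ of type $A_k$ we have, with $t=x-x_0$,
\begin{equation}\label{pole}
f_{k+1}=\frac1t+O(1),\qquad f_{k-1}=-\frac1t+O(1),\qquad f_k=-\alpha_kt+O(t^2).
\end{equation}
Okamoto's coordinates \cite{Ok1}
\begin{equation}\label{chart}
u=\frac1{f_{k+1}},\qquad \eta=-f_{k+1}(f_kf_{k+1}+\alpha_k),\qquad\text{so that}\quad f_k=-\alpha_ku-\eta u^2,
\end{equation}
are therefore holomorphic at $x_0$. In these coordinates \eqref{sys} becomes
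\begin{equation}\label{ueta}
\begin{aligned}
u'&=1-xu-(2\alpha_k+\alpha_{k+1})u^2-2u^3\eta,\\
\eta'&=x\eta+2(2\alpha_k+\alpha_{k+1})u\eta+3u^2\eta^2+\alpha_k(\alpha_k+\alpha_{k+1}).
\end{aligned}
\end{equation}
A solution with a pole of type $A_k$ at $x_0$ is determined by the number $\eta(x_0)$, which is arbitrary. We call this number the \emph{height} of the pole.

Until Section \ref{s53} the parameters are real, and ``pole'' means real pole. Over a compact interval a solution can be followed by switching finitely often between \eqref{sys} and the three systems \eqref{ueta}. Hence the real solutions form a real analytic surface $M_{\ba}$, with the values of $f$ or of $(u,\eta)$ at a fixed $x$ as charts. Poles are simple zeros of $u$, so they persist and move analytically when the solution is varied.

By a \emph{$d$-cell} we mean the image of a continuous injection $\R^d\to M_{\ba}$. By invariance of domain, a $2$-cell is open and homeomorphic to $\R^2$.

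\subsection{Symmetries and Itineraries}

The rotation $\rho$ raises every index by one. The \emph{mirror} $f(x)\mapsto-f(-x)$ preserves $\ba$. It sends a pole at $x_0$ of height $\eta$ to a pole of the same type at $-x_0$ of height $-\eta$. For $\alpha_k\ne0$ there is also the involution \cite{NY}
\begin{equation}\label{sk}
s_k:\qquad f_k\mapsto f_k,\quad f_{k\pm1}\mapsto f_{k\pm1}\pm\frac{\alpha_k}{f_k},\quad \alpha_k\mapsto-\alpha_k,\quad\alpha_{k\pm1}\mapsto\alpha_{k\pm1}+\alpha_k .
\end{equation}
It is a diffeomorphism of solution spaces, as one sees by evaluating at a regular point where $f_k\neq0$. By \eqref{pole} it preserves the poles of types $A_{k\pm1}$. It exchanges the poles of type $A_k$ with the \emph{regular zeros} of $f_k$, that is, the zeros at which $f$ is finite.

Suppose that $f$ has no poles near $+\infty$. This end has \emph{type $C$} if $f/x\to(\frac13,\frac13,\frac13)$, and \emph{type $B_k$} if $f/x$ tends to the $k$th unit vector. The same definitions apply at $-\infty$. At an end of type $B_k$,
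\begin{equation}\label{Bend}
xf_{k+1}\to\alpha_{k+1},\qquad xf_{k-1}\to-\alpha_{k-1},\qquad\text{and $f_{k-1}\equiv0$ if $\alpha_{k-1}=0$.}
\end{equation}
Indeed, at $+\infty$ we have $f_{k+1}'=-af_{k+1}+\alpha_{k+1}$ and $f_{k-1}'=bf_{k-1}+\alpha_{k-1}$, where $a,b\sim x$. Since $f_{k-1}=o(x)$, the second equation gives
\[
f_{k-1}(x)=-\alpha_{k-1}\int_x^\infty\exp\Bigl(-\int_x^\xi b\Bigr)\,d\xi .
\]
Solving the first equation as well and applying l'H\^opital's rule gives \eqref{Bend}. The mirror gives the result at $-\infty$.

The \emph{itinerary} of $f$ lists the types of its poles from left to right. It begins with the type of the end at $-\infty$ if that end is pole-free, and similarly at $+\infty$. We will show that every pole-free end has type $C$ or $B_k$, so the itinerary is always defined. The mirror reverses it. We write
\[
I_k=\cdots A_{k-2}A_{k-1}A_k,\qquad D_k=A_kA_{k-1}A_{k-2}\cdots
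\]
for the left-infinite increasing and right-infinite decreasing sequences.

\section{Dynamics at Infinity}\label{s3}

In this section and the next, $\ba$ lies in the closed fundamental triangle
\[
\F=\{\alpha_1,\alpha_2,\alpha_3\ge0\}.
\]
At a regular zero of $f_k$ we have $f_k'=\alpha_k$. This gives the \emph{sign rule} of \cite{ST1} on any pole-free interval. If $\alpha_k>0$, then $f_k$ has at most one zero, where it passes from negative to positive. If $\alpha_k=0$, then $f_k$ has no zero or vanishes identically.

We first obtain a bound by a rescaling argument of a standard kind (compare \cite{PQS}).

\begin{lemma}\label{bound}
There is a constant $K$ such that $|f(y)|\le K(1+|y|)$ whenever a real solution $f$ has no pole in $[y-1,y+1]$. If $f$ has no poles near $+\infty$, then every limit point of $f/x$ as $x\to+\infty$ has nonnegative components.
\end{lemma}

\begin{proof}
Let $g$ be a solution of $g_k'=g_k(g_{k+1}-g_{k-1})$ that is bounded on $\R$ and has $\sum g_k=\sigma\ge0$. We claim that all $g_k\ge0$. The product $g_1g_2g_3$ is constant. If it is nonzero, each $\log|g_k|$ is bounded, so each $g_{k+1}-g_{k-1}$ has mean value zero. Then each $g_k$ has mean value $\sigma/3$, and since $g_k$ is bounded away from zero it is positive. If the product is zero, some $g_k$ vanishes identically. Then $g_{k+1}'=g_{k+1}(\sigma-g_{k+1})$, and the bounded solutions of this equation lie in $[0,\sigma]$. This proves the claim.

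Suppose that the first statement fails along solutions $f^n$ and points $y_n$. Let $x_n$ maximize $(1-|x-y_n|)|f^n(x)|$ on $[y_n-1,y_n+1]$. Put $d_n=1-|x_n-y_n|$ and $\lambda_n=|f^n(x_n)|$. Then $\lambda_nd_n/(1+|y_n|)\to\infty$, and $|f^n|\le2\lambda_n$ for $|x-x_n|\le d_n/2$. A subsequence of $f^n(x_n+s/\lambda_n)/\lambda_n$ converges to a bounded $g(s)$ as above, with $\sigma=0$ and $|g(0)|=1$. This contradicts the claim.

For the second statement, apply the claim with $\sigma=1$ to the limits of $f(y+s/y)/y$ as $y\to+\infty$. These limits are bounded by the first statement.
\end{proof}

\begin{proposition}\label{ends}
If all three components of $f$ are positive at some point, then $f$ has no later pole and its end at $+\infty$ has type $C$. Any other pole-free end at $+\infty$ has type $B_1$, $B_2$ or $B_3$.
\end{proposition}

\begin{proof}
Put $g=f/x$. We take the second statement first. By the sign rule, some $f_k$ is $\le0$ for all large $x$, and then $g_k\to0$ by Lemma \ref{bound}. With $s=x^2/2$ we get
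\[
dg_{k+1}/ds=g_{k+1}(1-g_{k+1})+o(1).
\]
For any $\varepsilon>0$ the right side is eventually bounded below by a positive constant while $\varepsilon\le g_{k+1}\le1-\varepsilon$. All limit points of $g_{k+1}$ lie in $[0,1]$, so $g_{k+1}$ tends to $0$ or $1$. The end therefore has type $B$.

Now suppose that all components are positive at some point. They stay positive, hence less than $x$, so there is no later pole. Put $P=f_1f_2f_3$ and $S=f_1f_2+f_2f_3+f_3f_1$. The Hamiltonian \cite{Ok2,NY}
\[
H=P+\tfrac13\sum_k(\alpha_{k+1}-\alpha_{k-1})f_k
\]
satisfies $H'=S/3$. Thus $E=H/x^3=g_1g_2g_3+O(x^{-2})$ satisfies
\[
E'=\frac{\Phi(g)}{3x}+O(x^{-3}),\qquad \Phi(g)=\sum_kg_k(g_{k+1}-g_{k-1})^2\ge0 .
\]
Since $E$ is bounded, it has a limit $E_\infty\in[0,\frac1{27}]$, and $\int^\infty\Phi\,dx/x<\infty$. For positive $g$ with sum $1$, the function $\Phi$ vanishes only at $(\frac13,\frac13,\frac13)$. This rules out $0<E_\infty<\frac1{27}$. If $E_\infty=\frac1{27}$, the end has type $C$.

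It remains to rule out $E_\infty=0$. We have $(\log P)'=\sum\alpha_j/f_j\ge0$, so $c/x^2\le f_j\le x$ for some $c>0$. In the rest of the proof, integrals are over $[X,2X]$ and $X\to\infty$. From $(\log f_j)'\ge f_{j+1}-f_{j-1}$ we get $\int(f_{j+1}-f_{j-1})\le O(\log X)$. These three integrals sum to zero, so each of them is $O(\log X)$. Choose $k$ with $\alpha_k>0$. Then $\int(x-f_k)=X^2+O(\log X)$. On the other hand, $E_\infty=0$ gives
\[
\int f_k(x-f_k)\le\int S=3H(2X)-3H(X)=o(X^3).
\]
By the Cauchy--Schwarz inequality,
\[
\Bigl(\int(x-f_k)\Bigr)^2\le\int f_k(x-f_k)\cdot\int\frac{x-f_k}{f_k}\le o(X^4)\int\frac1{f_k}.
\]
Hence $\int1/f_k\to\infty$, and so $P(2X)/P(X)\to\infty$. This is incompatible with $P\le x^3$.
\end{proof}

Let $J=(x_0,x_1)$ be a pole-free interval, where $x_1$ is a pole or $+\infty$. The \emph{exit} of $J$ is the type of that pole or end. The \emph{entry} of a maximal pole-free interval is defined in the same way on the left. The sign rule, \eqref{pole} and \eqref{Bend} give the following.

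\begin{lemma}\label{signs}
If the exit is $A_{k-1}$ or $B_{k+1}$, then $f_k\le0$ on $J$. If it is $A_{k+1}$, $B_k$ or $C$, then $f_k>0$ near $x_1$. The latter also holds for the exits $A_k$ and $B_{k-1}$, provided that $\alpha_k>0$.
\end{lemma}

\section{Orbits of $\PIV$ in the Fundamental Triangle}\label{s4}

\subsection{Leaving a Pole or a Zero}

Let $f,\tilde f$ be two solutions, and put $\delta=\tilde f-f$ and $\bar f=(f+\tilde f)/2$. Since \eqref{sys} is quadratic,
\[
\delta_k'=\delta_k(\bar f_{k+1}-\bar f_{k-1})+\bar f_k(\delta_{k+1}-\delta_{k-1}).
\]
Using $\sum\delta_k=0$ we obtain the identity
\begin{equation}\label{wr}
(\delta_k\delta_{k+1})'=2\bar f_k\,\delta_{k+1}^2-2\bar f_{k+1}\,\delta_k^2 .
\end{equation}
We apply it to two families of solutions, each labelled by $(x_0,y)\in\R^2$:
\begin{itemize}
\item[(i)] $f$ has a pole of type $A_1$ and height $y$ at $x_0$;
\item[(ii)] $f_2(x_0)=0$ and $f_3(x_0)=y$. For this family we require $\alpha_2>0$.
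\end{itemize}
In both cases $J=(x_0,x_1)$ extends to the next pole or to $+\infty$.

\begin{proposition}\label{shoot}
For each family there is a continuous function $\kappa:\R\to\R$ such that the exit is $A_3$ exactly when $y>\kappa(x_0)$, and $B_2$ exactly when $y=\kappa(x_0)$.

If $\alpha_3>0$, there is a continuous function $\theta<\kappa$ such that the exit is $C$ for $\theta(x_0)<y<\kappa(x_0)$, $B_1$ for $y=\theta(x_0)$, and $A_2$ for $y<\theta(x_0)$.

In family (i), $\kappa<0$ if $\alpha_1>0$, and $\kappa\equiv0$ if $\alpha_1=0$. If $\alpha_3=0$, the exit in this family is $A_2$ for all $y<\kappa(x_0)$, and we put $\theta=\kappa$.
\end{proposition}

\begin{proof}
In both families $f_2>0$ on $J$. By Lemma \ref{signs} the exit is neither $A_1$ nor $B_3$. The same lemma shows that $f_1\le0$ on $J$ if and only if the exit is $A_3$ or $B_2$. When $\alpha_3>0$, it shows that $f_3\le0$ on $J$ if and only if the exit is $A_2$ or $B_1$. Having a given pole type as exit is an open condition on $(x_0,y)$. So is the positivity of a given component somewhere on $J$.

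\emph{Step 1: nonnegative heights.} In family (i) we have $u>0$ on $J$, and the second equation in \eqref{ueta} has the form $\eta'=a(x)\eta+\alpha_1(\alpha_1+\alpha_2)$. Therefore
\begin{equation}\label{trap}
\text{once $\eta\ge0$, we have $\eta\ge0$ and $f_1\le0$ on the rest of $J$.}
\end{equation}
Suppose that $y>0$, or that $y=0<\alpha_1$. Then $\eta>0$ on $J$. An exit $B_2$ would give $\eta'\ge x\eta$ for all large $x$, whereas \eqref{chart} and \eqref{Bend} give $\eta=O(x)$. So the exit is $A_3$. If $y=0=\alpha_1$, then $f_1\equiv0$, and the exit must be $B_2$.

\emph{Step 2: comparison.} Fix $x_0$, and let $f,\tilde f$ correspond to $y$ and $\tilde y=y+d$, where $d>0$. Put $t=x-x_0$. In family (i), \eqref{ueta} gives $\tilde\eta-\eta=d+O(t)$ and $\tilde u-u=O(t^4)$, with leading term $-dt^4/2$. Hence
\[
\delta=dt^2\,(-1,\tfrac12,\tfrac12)+O(t^3).
\]
In family (ii), $\delta(x_0)=(-d,0,d)$ and $\delta_2=\alpha_2dt^2+O(t^3)$. In both cases $\delta_1<0<\delta_2,\delta_3$ just to the right of $x_0$.

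Suppose that $f_1\le0$ on $J$. As long as $\delta_1<0<\delta_2$ we have $\bar f_1<0<\bar f_2$, so by \eqref{wr} the negative quantity $\delta_1\delta_2$ decreases. It therefore never vanishes, and $\tilde f_1<f_1\le0$ on $J\cap\tilde J$. If $x_1<\tilde x_1$, then $f_1\to-\infty$ at $x_1$, which would force $\tilde f_1\to-\infty$ at a regular point. Thus $\tilde J\subset J$, and $\tilde f$ has exit $A_3$ or $B_2$. In the latter case both exits are $B_2$, and $\delta\to0$ by \eqref{Bend}. This is impossible because $\delta_1\delta_2$ is negative and decreasing. Hence \emph{if $y$ gives exit $A_3$ or $B_2$, every larger value gives $A_3$}.

Now let $\alpha_3>0$, and suppose that $\tilde f_3\le0$ on $\tilde J$. As long as $\delta_2,\delta_3>0$ we have $\bar f_3<0<\bar f_2$, so $\delta_2\delta_3$ increases. Thus $f_3<\tilde f_3\le0$ on $J\cap\tilde J$. As before, $J\subset\tilde J$, and the two exits cannot both be $B_1$. Hence \emph{if $\tilde y$ gives exit $A_2$ or $B_1$, every smaller value gives $A_2$}.

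\emph{Step 3: large $|y|$.} For fixed $x_0$ and large $|y|$ the exit is a pole. Otherwise there are $y_n$, with $|y_n|\to\infty$, whose solutions have no pole to the right of $x_0$. Lemma \ref{bound} bounds their values at $x_0+2$, so a subsequence converges in $M_{\ba}$. In family (i) the limit has a pole of type $A_1$ at $x_0$, and the heights $y_n$ converge. In family (ii) the limit is regular at $x_0$ or has a pole of type $A_2$ there. Accordingly either the values $f_3(x_0)=y_n$ converge, or the coordinates $\eta(x_0)=-\alpha_2y_n$ of the $A_2$ chart converge. Each case is a contradiction.

For $y>0$ the exit is not $A_2$. This follows from Step 1 in family (i), and from $f_3(x_0)>0$ in family (ii). So large positive $y$ gives $A_3$.

For large negative $y$ we claim that $f_1>0$ somewhere on $J$, so that the exit is $A_2$. In family (ii) this is clear from $f_1(x_0)=x_0-y$. In family (i) put
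\[
y=-\lambda^3,\qquad x=x_0+s/\lambda,\qquad u=p/\lambda,\qquad \eta=-\lambda^3q .
\]
As $\lambda\to\infty$, \eqref{ueta} tends to $p_s=1+2p^3q$, $q_s=-3p^2q^2$, with $p(0)=0$ and $q(0)=1$. For small fixed $s>0$ we get $f_1/\lambda\to qp^2>0$, with no intervening pole. This proves the claim.

\emph{Step 4: conclusion.} For fixed $x_0$, the set of $y$ with $f_1\le0$ on $J$ is closed. By Steps 2 and 3 it is a half-line $[\kappa(x_0),\infty)$, and its interior points have exit $A_3$. Its endpoint has exit $B_2$, because exit $A_3$ is an open condition. The sets $\{y>\kappa(x_0)\}$ and $\{y<\kappa(x_0)\}$ are open in $\R^2$, so $\kappa$ is continuous.

If $\alpha_3>0$, the same argument applied to the condition $f_3\le0$ gives $\theta$. The two half-lines are disjoint, and only exit $C$ remains between them. If $\alpha_3=0$ in family (i), then $f_3<0$ on $J$. This excludes $C$, and by \eqref{Bend} it also excludes $B_1$. The statements on the sign of $\kappa$ follow from Step 1.
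\end{proof}

We write $\theta_k\le\kappa_k\le0$ for the corresponding functions at a pole of type $A_k$.

\subsection{Termination of Increasing Runs}

The next estimate excludes sequences that no local rule can exclude.

\begin{proposition}\label{run}
No itinerary ends on the right with an infinite sequence $A_kA_{k+1}A_{k+2}\cdots$.
\end{proposition}

\begin{proof}
By Proposition \ref{shoot}, all poles in such a sequence have negative height, and their positions tend to $+\infty$. Take consecutive poles $a<b$ in the sequence, with $a\ge4$, of types $A_k,A_{k+1}$ and heights $\eta_a,\eta_b$. We will show that
\begin{equation}\label{gain}
\frac{\eta_b}b\ \ge\ \frac{\eta_a}a+\frac8{15}-\alpha_k .
\end{equation}
Three consecutive steps then increase height divided by position by at least $\frac85-1>0$. The heights would eventually become positive, which is a contradiction.

We may take $k=1$. On $(a,b)$ we have $f_2>0\ge f_3$, and $f_1\to+\infty$ at $b$. Consider the Hamiltonian
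\[
G=f_1f_2f_3+\alpha_2f_1-\alpha_1f_2,\qquad G'=f_1f_2 .
\]
By \eqref{chart} it is finite at both poles, with $G(a)=\eta_a-\alpha_1a$ and $G(b)=\eta_b$. If $\alpha_1>0$, let $z$ be the zero of $f_1$ in $(a,b)$. If $\alpha_1=0$, let $z=a$. In both cases $f_1>0$ on $(z,b)$.

Suppose that $z>a$. By \eqref{trap}, $\eta<0$ on $(a,b)$, so $(G+\alpha_1x)'=-\eta u>0$. At $z$ the function $G+\alpha_1x$ equals $\alpha_1f_3(z)\le0$. It is therefore nonpositive and increasing on $[a,z]$, and so its quotient by $x$ increases there. This gives
\[
G(z)/z\ge\eta_a/a-\alpha_1,
\]
which also holds when $z=a$.

On $(z,b)$ the function $G$ increases to $\eta_b<0$, so $(G/x)'\ge f_1f_2/x$. Put $r=f_1+f_2\ge x$ and $\phi=f_1/r$. Then $\phi$ runs from $0$ at $z$ to $1$ at $b$, and
\[
\phi'=\frac{f_1f_2(3r-2x)+\alpha_1f_2-\alpha_2f_1}{r^2}.
\]
Where $\phi\ge\frac14$ we have $f_1(3r-2x)\ge r^2/4\ge4$, and hence $\alpha_1f_2\le\frac14f_1f_2(3r-2x)$. Also $(3r-2x)/r^2\le9/(8x)$, since $(3r-4x)^2\ge0$. Thus
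\[
\phi'\le\frac{45}{32}\,\frac{f_1f_2}{x}\qquad\text{wherever }\phi\ge\tfrac14 .
\]
Integrating from the last point at which $\phi=\frac14$ gives $\int_z^bf_1f_2\,dx/x\ge\frac34\cdot\frac{32}{45}=\frac8{15}$. This proves \eqref{gain}.
\end{proof}

\subsection{Permitted and Forbidden Itineraries}

\begin{table}[ht]
\centering
\begin{tabular}{|c|l|c|c|}
\hline
Row & Itineraries ($k=1,2,3$) & Occur if and only if & $d$\\ \hline
1 & $I_{k-1}A_kD_{k-1}$ & $\alpha_k>0$ & 2\\
2 & $I_kC$,\quad $CD_k$ & $\alpha_{k-1}>0$ & 2\\
3 & $I_kB_{k+1}$,\quad $B_{k+1}D_k$ & $\alpha_k>0$ & 1\\
4 & $I_kB_k$,\quad $B_kD_k$ & $\alpha_{k-1}>0$ & 1\\
5 & $B_{k+1}A_kB_{k+1}$ & $\alpha_k=0$ & 1\\ \hline
6 & $CC$ & $\alpha_1\alpha_2\alpha_3>0$ & 2\\
7 & $CB_k$,\quad $B_kC$ & $\alpha_{k-1}\alpha_k>0$ & 1\\
8 & $B_kB_k$ & $\alpha_{k-1}=0<\alpha_k$ & 1\\
9 & $B_kB_{k+1}$,\quad $B_{k+1}B_k$ & $\alpha_k>0$ & 0\\ \hline
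\end{tabular}
\caption{All itineraries for $\ba\in\F$, with the dimension $d$ of the corresponding cell.}
\label{tab}
\end{table}

\begin{theorem}\label{base}
For $\ba\in\F$ the itineraries of real solutions are exactly those in Table \ref{tab}. The solutions with a given itinerary form a $d$-cell. The cells with $d<2$ have measure zero.
\end{theorem}

\begin{proof}
\emph{Solutions with a pole.} Put $\kappa_k^*(x)=-\kappa_k(-x)$ and $\theta_k^*(x)=-\theta_k(-x)$, so that
\[
\theta_k\le\kappa_k\le0\le\kappa_k^*\le\theta_k^* .
\]
Consider a pole $A_k$ at $x_0$ of height $\eta$. By Proposition \ref{shoot}, the following symbol is determined by the position of $\eta$ relative to $\theta_k(x_0)$ and $\kappa_k(x_0)$. By the mirror, the preceding symbol is determined by its position relative to $\kappa_k^*(x_0)$ and $\theta_k^*(x_0)$. In particular, the preceding symbol is $A_{k-1}$ if $\eta<\kappa_k^*$.

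Call the pole \emph{ascending} if $\eta<\theta_k$, \emph{descending} if $\eta>\theta^*_k$, and \emph{central} otherwise. An ascending pole lies in the pattern $A_{k-1}A_kA_{k+1}$, and only ascending poles $A_k$ are followed by $A_{k+1}$. A descending pole lies in the pattern $A_{k+1}A_kA_{k-1}$, and only descending poles $A_k$ are preceded by $A_{k+1}$.

Suppose that $A_k$ is followed by $A_{k-1}$. The latter pole is then descending, so it is followed by $A_{k-2}$, which is again descending. By induction the rest of the itinerary is $D_{k-1}$. In the same way, if $A_k$ is preceded by $A_{k-1}$, the earlier part of the itinerary is $I_{k-1}$, and all its poles are ascending.

The successor of an ascending pole is ascending or central. By Proposition \ref{run}, moving right from an ascending pole we reach a central one. By the mirror, the same holds moving left from a descending pole. So a solution with a pole has a central pole. The height of that pole determines the itinerary:
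\[
\begin{array}{ll@{\qquad\quad}ll}
\eta=\theta_k<\kappa_k: & I_kB_k, & \theta_k<\eta<\kappa_k: & I_kC,\\
\eta=\kappa_k<0: & I_kB_{k+1}, & \kappa_k<\eta<\kappa_k^*: & I_{k-1}A_kD_{k-1},\\
\eta=\kappa_k=0: & B_{k+1}A_kB_{k+1}. &&
\end{array}
\]
The remaining cases are the mirror images of the first three. In every case the central pole is unique. Each class is therefore parametrized bijectively by the pairs $(x_0,\eta)$ in a graph over $\R$, or in an open strip between two graphs. Finally, $\theta_k<\kappa_k$ if and only if $\alpha_{k-1}>0$, and $\kappa_k<0$ if and only if $\alpha_k>0$. This gives rows 1--5.

\emph{Pole-free solutions: necessity.} By Lemma \ref{signs}, a right end $B_{k+1}$ forces $f_k\le0$ on $\R$, and a left end $B_{k+1}$ forces $f_k\ge0$. In either case $f_k\equiv0$ if $\alpha_k=0$. Also, a component can change sign only if its parameter is positive. For $CC$ all components change sign. For $CB_k$ the component $f_k$ changes sign and $f_{k-1}\not\equiv0$. For $B_kB_k$ the component $f_k$ changes sign and $f_{k-1}\equiv0$. For $B_kB_{k+1}$ we have $f_k\not\equiv0$. These facts give the conditions in rows 6--9. It remains to treat one itinerary from each of these rows, since the others follow by rotation and the mirror.

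\emph{Row 6.} A $CC$ solution has exactly one zero of $f_2$, so it occurs exactly once in family (ii). With $\theta,\kappa$ the functions of that family, the $CC$ solutions are given by
\[
\max\{\theta(x_0),-\kappa(-x_0)\}<y<\min\{\kappa(x_0),-\theta(-x_0)\}.
\]
At $y=\theta(x_0)$ we have $f_3(x_0)<0$, and at $y=\kappa(x_0)$ we have $f_1(x_0)<0$. So $\theta(x)<0$ and $\kappa(x)>x$ for all $x$. Together with $\theta<\kappa$, this shows that the interval above is nonempty for every $x_0$. The class is thus an open strip.

\emph{Row 8, $B_2B_2$.} Such a solution has $f_1\equiv0$ and exactly one zero $x_0$ of $f_2$, so it lies on the line $y=x_0$ in family (ii). Conversely, every solution on this line has $f_1\equiv0$. Its exit is therefore $B_2$, and by the mirror so is its entry.

\emph{Row 9, $B_1B_2$.} Let $\alpha_1>0$, and take the solution with a pole $A_2$ of height $\theta_2(x_0)$ at $x_0$. It has no later pole, and $f_1\le0\le f_3$ on $(x_0,\infty)$. Let $x_0\to-\infty$. By Lemma \ref{bound} a subsequence converges to a pole-free solution with $f_1\le0\le f_3$ on $\R$. By Lemma \ref{signs} its right end is $B_2$. Its left end is $B_1$, because $C$ and $B_3$ would give $f_3<0$, and $B_2$ would give $f_1>0$.

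For uniqueness, note that any two $B_1B_2$ solutions have $f_1<0\le f_3$, and that their difference $\delta$ tends to zero at both ends. By \eqref{wr},
\[
(\delta_3\delta_1)'=2\bar f_3\delta_1^2-2\bar f_1\delta_3^2\ge0,
\]
so $\delta_3\equiv0$. Then $\delta_1'=(\bar f_2-\bar f_3-\bar f_1)\delta_1$, and the coefficient is asymptotic to $x$ at $+\infty$. Hence $\delta_1\equiv0$.

\emph{Row 7, $CB_2$.} Let $\alpha_1,\alpha_2>0$. Every $CB_2$ solution occurs exactly once on the curve $y=\kappa(x_0)$ of family (ii). For any solution on this curve, consider the maximal pole-free interval containing $x_0$. On it $f_1<0$ and $f_2$ has a zero, so its entry is $A_2$, $B_1$ or $C$.

By row 9, the entry is $B_1$ for exactly one value $x_*$ of $x_0$. The other two entries define open sets of $x_0$; for $C$ this follows from Proposition \ref{ends} and the mirror. So the entry is constant on each side of $x_*$. The entry is $A_2$ precisely for the solutions with itinerary $I_2B_2$. These are parametrized by the position of their last pole. Each has a zero of $f_2$ after that pole, and the zero depends continuously on the position. The values of $x_0$ with entry $A_2$ therefore form a nonempty connected set, which must be one of the two half-lines. The other half-line parametrizes the class $CB_2$.

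Finally, each $1$-cell is the image of part of the graph of a continuous function under a smooth map $\R^2\to M_{\ba}$. It therefore has measure zero.
\end{proof}

\section{Orbits for All Other Parameter Values}\label{s5}

\subsection{The Action of the Symmetries on Itineraries}

The idea of transporting singularity sequences by B\"acklund transformations is used in \cite{ST2} and \cite{RS}. We put it in a form that covers all ends and all real parameters. Fix $k$, and give each symbol other than $A_k$ a charge:
\[
+\tfrac12\ \text{ for }A_{k+1},\ C,\ B_k,\ B_{k-1};\qquad\qquad-\tfrac12\ \text{ for }A_{k-1},\ B_{k+1}.
\]
Define an operation $T_k$ on itineraries in two steps.
\begin{enumerate}
\item Between each two consecutive charged symbols, change the number of letters $A_k$ by the sum of the two charges.
\item Interchange the symbols $B_{k+1}$ and $B_{k-1}$.
\end{enumerate}
This operation is injective. It changes only finitely many letters of a tail $I_j$ or $D_j$, because the charges alternate along such a tail.

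For any real $\ba$, repeatedly apply to the parameters a reflection $s_k$ with $\alpha_k<0$. Each step lowers $\sum\alpha_j^2$ by $2|\alpha_k|$. The coordinates stay in the discrete set $\bigcup_j(\pm\alpha_j+\mathbf Z)$, so the process reaches a point $\ba^\circ\in\F$. Let $s_{k_1},\dots,s_{k_n}$ be the reflections used, in that order.

\begin{theorem}\label{general}
For every real $\ba$, every real solution of \eqref{sys} has an itinerary. The itineraries that occur are exactly the images under $T_{k_1}\circ\cdots\circ T_{k_n}$ of those in Table \ref{tab} for $\ba^\circ$. Each is carried by one cell, of the dimension given in the table, and the $2$-cells have full measure.

If none, one or all of the $\alpha_k$ are integers, the number of itineraries is $34$, $22$ or $12$ respectively. The number of $2$-cells is $10$, $6$ or $3$ respectively.
\end{theorem}

\begin{proof}
On the way back from $\ba^\circ$ to $\ba$, each $s_k$ is applied at a point where $\alpha_k>0$. Suppose that $\alpha_k>0$, and that $f$ has an itinerary each of whose ends is a symbol $C$ or $B_j$, or a tail $I_j$ or $D_j$. It suffices to show that $s_k$ changes this itinerary by $T_k$.

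By \eqref{sk} and \eqref{Bend}, $s_k$ preserves ends of types $C$ and $B_k$, and it interchanges ends of types $B_{k+1}$ and $B_{k-1}$. It also preserves the poles $A_{k\pm1}$. By \eqref{pole} and \eqref{Bend}, $f_k$ is positive just before a positively charged symbol and negative just after one. The opposite holds for a negatively charged symbol.

Between consecutive charged symbols $f_k$ is finite. It crosses zero downwards at the poles $A_k$, and upwards at its regular zeros. So the number of regular zeros minus the number of poles $A_k$ equals the sum of the two charges. Since $s_k$ exchanges these two sets of points, it acts by $T_k$.

The number of integers among the $\alpha_j$ is invariant under $s_k$, so the counts can be read from Table \ref{tab}.
\end{proof}

An orbit inside the ball of the Poincar\'e compactification corresponds to a maximal pole-free interval of a solution. Theorem \ref{general} therefore shows that \emph{for all real parameters, every such orbit tends to a fixed point in both directions}. This proves the conjecture of \cite{ST1} and the standing assumption of \cite{ST2}.

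\subsection{Generic Itineraries in Closed Form}

In this section we abbreviate $A_1,A_2,A_3$ to $\wo1,\wo2,\wo3$, and exponents denote repetition. If $\ba$ is generic, two of its coordinates have the same sign. After a rotation, we are in one of the following two cases.

\emph{Case I: $\alpha_2,\alpha_3>0$.} Put $m=\lfloor\alpha_2\rfloor$ and $\ell=\lfloor\alpha_3\rfloor+\lfloor\alpha_2+\alpha_3\rfloor-m$. Let $I=\cdots\wo{123123}$ and $D=\wo{321321}\cdots$, and define
\[
c_{-1}=\wo3^{m-1},\quad c_0=\wo3^m,\quad c_1=\wo1(\wo{21})^m,\quad c_2=\wo1(\wo{21})^{m+1},\quad c_{j+4}=\wo{123}\,c_j\,\wo{321}.
\]
When $m=0$, the symbol $\wo3^{-1}$ cancels one adjacent $\wo3$.

\emph{Case II: $\alpha_1,\alpha_3<0$.} Put $m=\lfloor1-\alpha_1\rfloor$ and $\ell=\lfloor-\alpha_3\rfloor+\lfloor\alpha_2\rfloor-m$. Let $I=\cdots\wo{312312}$ and $D=\wo{213213}\cdots$, and define
\[
c_{-1}=\wo3^{m},\quad c_0=\wo3^{m+1},\quad c_1=\wo{31}(\wo{21})^m\wo3,\quad c_2=\wo{31}(\wo{21})^{m+1}\wo3,\quad c_{j+4}=\wo{312}\,c_j\,\wo{213}.
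\]

\begin{theorem}\label{closed}
For generic $\ba$, the itineraries of the ten $2$-cells are
\[
\begin{array}{ll}
I\,c_j\,D, & j=\ell+1,\ \ell+2,\ \ell+3;\\
C\,c_j\,D\ \text{ and }\ I\,c_j\,C, & j=\ell-1,\ \ell,\ \ell+1;\\
C\,c_\ell\,C. &
\end{array}
\]
\end{theorem}

\begin{proof}
On itineraries without a symbol $B_j$, the operation $T_k$ is the free group substitution
\[
A_k\mapsto A_k,\qquad A_{k+1}\mapsto A_{k+1}A_k,\qquad A_{k-1}\mapsto A_k^{-1}A_{k-1},
\]
where an initial $C$ is replaced by $CA_k$ and a final $C$ is unchanged.

Consider Case I. For $m=\ell=0$ the list consists of rows 1, 2 and 6 of Table \ref{tab}. The triangle with $m=0$, $\ell=1$ is the image of $\F$ under $s_1$. For $m=0$, the operation $T_1$ sends $CC$ to $Cc_1C$. It sends $Cc_{-1}D$ to $Cc_2D$ and fixes $Cc_0D$ and $Cc_1D$; the mirror images behave in the same way. It sends $Ic_1D$ to $Ic_4D$ and fixes $Ic_2D$ and $Ic_3D$. This gives the list for $m=0$, $\ell=1$.

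All other triangles of Case I are reached from these two by the translations
\[
U=\rho s_3s_2:\ \ba\mapsto\ba+(-1,1,0),\qquad V=\rho^{-1}s_2s_3:\ \ba\mapsto\ba+(-1,0,1),
\]
where the rightmost map is applied first. The translation $U$ raises $m$ by $1$, and $V$ raises $\ell$ by $2$. When $\alpha_2,\alpha_3>0$, each reflection in $U$ and $V$ is applied at a positive parameter. Composing the substitutions gives
\[
\begin{array}{lllll}
U: & \wo1\mapsto\wo3^{-1}\wo{121}, & \wo2\mapsto\wo1^{-1}\wo3, & \wo3\mapsto\wo3, & \text{initial }C\mapsto C\,\wo3;\\
V: & \wo1\mapsto\wo1^{-1}\wo{321}, & \wo2\mapsto\wo1^{-1}\wo2^{-1}\wo1, & \wo3\mapsto\wo{21}, & \text{initial }C\mapsto C\,\wo{121}.
\end{array}
\]
Both substitutions fix $\wo{321}$, and hence $D$. Also
\[
\wo3\,U(\wo{123})=\wo{123}\cdot\wo3,\qquad \wo{121}\,V(\wo{123})=\wo{123}\cdot\wo{121},
\]
so $U(I)=I\,\wo3$ and $V(I)=I\,\wo{121}$. Thus in all ten itineraries the middle word $c$ is replaced by $\wo3\,U(c)$ or by $\wo{121}\,V(c)$. Both of these operations commute with $c\mapsto\wo{123}\,c\,\wo{321}$.

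Now $U(\wo{21})=\wo{21}$ and $V(\wo{21})=(\wo{21})^{-1}\wo3(\wo{21})$. It follows for $j=-1,0,1,2$, and therefore for all $j$, that $\wo3\,U(c_j)$ is $c_j$ with $m$ replaced by $m+1$, and that $\wo{121}\,V(c_j)=c_{j+2}$. This proves Case I.

In Case II, the point $s_3\ba$ belongs to Case I with the stated $m$ and $\ell$, and its third coordinate is positive. So the required itineraries are the images under $T_3$ of those of Case I. We have $T_3(\wo{123})=\wo{123}$ and $T_3(\wo{321})=\wo{213}$. The words $c_j$ of Case II are $\wo3\,T_3(c_j)$, where $c_j$ is taken from Case I. The result follows.
\end{proof}

The finite itinerary $Cc_\ell C$ is that of the Okamoto rational solution at the center of the same triangle, whose real singularities were found in \cite{RS}. The other nine have infinitely many poles. The theorem also shows how far the transition table of \cite{ST1} is sharp.

\begin{corollary}
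Let $\ba$ be generic. Every transition not excluded in the table of \cite{ST1} occurs, with one exception. If $\alpha_k<0<\alpha_{k+1}$ and $\alpha_{k-1}>1$, then $C^-\to A_{k-1}^+$ and $A_{k-1}^-\to C^+$ do not occur.
\end{corollary}

\begin{proof}
The six transitions between poles of different types occur in $I$ and $D$. For the sign pattern $+++$, the table also allows $CC$ and all transitions between $C$ and a pole. These occur by Theorem \ref{base}.

For the pattern $-++$, it also allows $\wo{33}$, $C\wo1$, $C\wo3$ and their mirror images. By Theorem \ref{closed}, $\wo{33}$ occurs in an itinerary with $j\equiv0\pmod4$, and $C\wo1$ occurs in $Cc_{\ell+1}D$. If $\alpha_3<1$, then $\ell\le1$, and $C\wo3$ occurs in $Cc_0D$. For the pattern $-+-$, the table also allows $\wo{33}$, $C\wo3$ and $\wo3C$, and all of these occur in Case II.

For the exception we combine the sign rule with a symmetry, as in \cite{ST2}. Let $\alpha_1<0$ and $\alpha_3>1$, and suppose that an interval has entry $C$ and exit $A_3$. Then $f_1$ is negative near both ends and can cross zero only downwards, so it has no zero. Hence $s_1f$ has the same entry and exit on this interval. Its second component passes from negative to positive values, although its second parameter is $1-\alpha_3<0$. This is impossible.
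\end{proof}

\subsection{The Case $\beta>0$}\label{s53}

Let $w$ be a real solution of \eqref{p4} with $\beta>0$. It corresponds to a solution of \eqref{sys} with $f_1$ real and
\[
\alpha_1=i\sqrt{\beta/2},\qquad\alpha_2=\tfrac12(1-\alpha-\alpha_1),\qquad\alpha_3=\tfrac12(1+\alpha-\alpha_1).
\]
At a zero of $f_1$ we have $f_1'=\pm\alpha_1$. So $f_1$ has no real zeros, and there are no real poles of type $A_1$. The function $f_1$ jumps from $-\infty$ to $+\infty$ at a pole $A_3$, and from $+\infty$ to $-\infty$ at a pole $A_2$. These two types, at which $w$ has residue $-1$ and $+1$ respectively, therefore alternate.

\begin{theorem}\label{positive}
Let $\beta>0$ and $\alpha\in\R$. Every real solution of $\PIV$ has infinitely many real poles. Its pole sequence is one of
\[
A_3A_2A_3A_2\cdots,\qquad\cdots A_2A_3A_2A_3,\qquad\cdots A_2A_3A_2A_3\cdots,
\]
and all three occur.
\end{theorem}

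\begin{proof}
Between poles write $f_1=\pm v^2$ with $v>0$. Then \eqref{p4} becomes
\begin{equation}\label{erm}
v''=\frac v4\bigl[(x-f_1)(x-3f_1)-2\alpha\bigr]+\frac\beta{8v^3}.
\end{equation}
If $f_1<0$ and $x$ is large, then $v''\ge\frac34v^5+\beta/(8v^3)$. The right side has a positive lower bound, so $v'$ becomes positive, and then $v$ blows up at a finite point. Thus $f_1$ cannot be negative on a right half-line. By the mirror, it cannot be positive on a left half-line. Consequently there is at least one pole, and a first or last pole must have type $A_3$.

Suppose that there are finitely many poles, $n$ of type $A_3$ and $n-1$ of type $A_2$. Apply $\rho s_1s_3$. This is defined because $\alpha_3$ and $\alpha_1+\alpha_3$ are not real, hence nonzero. It sends $\ba$ to $\ba+(0,-1,1)$, that is, $(\alpha,\beta)$ to $(\alpha+2,\beta)$. The new first component is
\[
\frac{f_3(f_1f_3-\alpha_1)}{f_1f_3+\alpha_3}=\frac{q^2+\beta/8}{f_1\,\bigl(q+\frac12(1+\alpha)\bigr)},\qquad q=\tfrac12\bigl(f_1(x-f_1)-f_1'\bigr),
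\]
which is real. The poles $A_3$ of the new solution are exactly the poles $A_2$ of the old one. So the new solution has $n-1$ poles of type $A_3$, and by alternation it has finitely many poles in all. After $n$ steps we reach a real solution with no pole of type $A_3$, which is impossible. The list is therefore complete.

To obtain the doubly infinite sequence, use \eqref{ueta} with $k=3$. Its coefficients are real, since $2\alpha_3+\alpha_1=1+\alpha$ and $\alpha_3(\alpha_3+\alpha_1)=|\alpha_3|^2$. The solution with a pole $A_3$ of height $0$ at $x=0$ thus has real $f_1$, and it is fixed by the mirror. Its infinite set of poles is symmetric, hence doubly infinite.

For the singly infinite sequences, write \eqref{erm} with $f_1=v^2$ as $v''=F(x,v)$, and put $v_\pm=\sqrt{x\pm1}$. If $x_1$ is large, then
\[
F(x,v_+)>v_+''\quad\text{and}\quad F(x,v_-)<v_-''\qquad\text{for }x\ge x_1 .
\]
So a solution that reaches either curve from between them crosses it transversally. Fix $v(x_1)=\sqrt{x_1}$ and vary $v'(x_1)$. The slopes for which the solution first leaves through $v_+$, and those for which it first leaves through $v_-$, form two disjoint nonempty open sets. Some slope lies in neither set, and it gives a solution with no pole on $[x_1,\infty)$. This solution and its mirror image have the two singly infinite sequences.
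\end{proof}

\section{Summary and Questions for Further Study}\label{s6}

For $\ba$ in the fundamental triangle, every solution with a pole has exactly one central pole. The height of that pole, compared with four continuous functions of its position, determines the whole itinerary. The substitutions $T_k$ carry this description to all real parameters. The result is a decomposition of the real solution space into $34$, $22$ or $12$ cells, one for each itinerary. For $\beta>0$ there are three pole sequences, all of them infinite.

Several questions remain.
\begin{itemize}
\item For $\beta>0$ we have classified the pole sequences, but not the asymptotics at a pole-free end. Is such an end always of type $C$ or $B_1$?
\item What are the cells in terms of Stokes multipliers? The connection formulae of \cite{Kap} should identify the $1$-cells.
\item Is there a similar description of the solutions with infinitely many poles for the fifth Painlev\'e equation, or for the higher Noumi--Yamada systems?
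\end{itemize}

\end{document}
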